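\documentclass[amsmath,amssymb,preprint]{revtex4}
\def\eqnn#1{(\ref{eq:#1})}
\def\vev#1{\langle#1\rangle}
\def\wick#1{\mathopen{:}#1\mathclose{:}}
\def\cL{{\cal L}}
\def\cC{{\cal C}}
\def\cD{{\cal D}}
\def\cN{{\cal N}}
\def\cR{{\cal R}}
\def\cT{{\cal T}}
\begin{document}
\title{Thermal transport in the FPU model with quadratic pinning
  near the harmonic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  The low temperature behavior of the conductivity,
  $\kappa\propto L^\alpha$, of the FPU $\beta$ model with quadratic
  pinning is derived rigorously, in linear response, for a chain between
  two Langevin baths. For $(\ln T)^2\le L\le T^{-1/15}$, the temperature
  profile is asymptotically linear and the thermal resistance grows
  linearly with $L$. Both slopes equal $T^2$ times explicit four-phonon
  integrals. Hence $\alpha\to0$ and $\kappa T^2$ converges to an explicit
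  constant as $T\to0$, except possibly at isolated values of the pinning.
  No kinetic equation is assumed and no noise acts in the interior.
\end{abstract}
\maketitle

How anharmonic forces produce a temperature gradient is a basic question
in non-equilibrium physics\cite{review}. A harmonic chain between two
heat baths has an essentially flat profile and carries a current
independent of its size $L$\cite{RLL,Nakazawa}. For anharmonic chains,
most of what is known comes from simulations. In this way,
Aoki\cite{Aoki} measured the conductivity $\kappa\propto L^\alpha$ of the
FPU $\beta$ model with quadratic pinning, using the gradient inside the
system, and found that $\alpha$ decreases as the temperature $T$ is
lowered. The data could not determine the limit. He considered it most
likely that $\alpha\to0$ and $\kappa\to\infty$ as $T\to0$, and asked for
a rigorous argument near the harmonic limit, suggesting perturbation
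theory as a possible route.

The closest analytic result is due to Lefevere and Schenkel\cite{LS}.
Assuming regularity of the steady state in the coupling, they computed
the first order effect of a quartic on-site potential. With pinning,
this order gives no size dependence of the current and only an
exponentially small gradient. Kinetic theory, which predicts normal
conduction in pinned chains, rests on a closure
assumption\cite{Pereverzev,closure,Lukkarinen}. Its rigorous derivation
for the FPU model concerns an isolated chain over finite
times\cite{VW}. Recent estimates for weakly anharmonic chains with baths
concern relaxation and functional inequalities\cite{Menegaki,Lu}, and do
not give the current or the profile.

In this work, we obtain both to second order, where the gradient first
appears, with errors controlled jointly in $T$ and $L$. The Hamiltonian
is that of \cite{Aoki},
\begin{equation}
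  H=\sum_{x=1}^L{p_x^2+\mu q_x^2\over2}+\sum_{x=0}^L{r_x^2\over2}+U,
  \qquad U=\sum_{x=0}^L{r_x^4\over4},\qquad r_x=q_{x+1}-q_x,
\end{equation}
with $\mu>0$, $N=L+1$ and $q_0=q_N=0$. Sites $1$ and $L$ are coupled to
Langevin baths with friction $\gamma>0$ and temperatures $T_1^0,T_2^0$,
whose mean is $T$. In linear response, the current and the local
temperature are
\begin{equation}
  J=G\,(T_1^0-T_2^0),\qquad \vev{p_x^2}=T+\theta_x\,(T_1^0-T_2^0),
\end{equation}
where $G$ and $\theta_x$ are defined by the Kubo formula \eqnn{kubo}
below.

Let us state the results. All wave numbers run over a circle of length
$2\pi$. We set $d_x=\min(x,N-x)$ and
\begin{equation}
  \omega(k)^2=\mu+2-2\cos k,\qquad
  \varphi(k)={\gamma\omega^2\sin k\over1+\gamma^2\omega^2},\qquad
  G_0=\int{dk\over2\pi}{\gamma\sin^2k\over1+\gamma^2\omega^2}.
\end{equation}
With $\omega_i=\omega(k_i)$ and $k_3=-k_1-k_2-k_4$, define
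\begin{gather}
  \label{eq:B}
  B(k_4)={9\over2\pi^2}\int dk_1dk_2\,
  \delta(\omega_1+\omega_2-\omega_3-\omega_4)
  \prod_{i=1}^4{1-\cos k_i\over\omega_i^2}\,\sum_{i=1}^4\varphi(k_i),\\
  \rho=\int B\varphi\,dk,\qquad s=\int B\,{\omega^2\over\sin k}\,dk .
\end{gather}
The exchange collisions $k_1=-k_4$ and $k_2=-k_4$, on which
$\sum\varphi(k_i)=0$, are omitted from \eqnn{B}. We prove the following.
{\em For all $\mu,\gamma>0$, there are constants $G_1$ and
$c,\epsilon>0$ such that, for large $L$ and $0<T\le L^{-15}$,}
\begin{align}
  \label{eq:mainG}
  G&=G_0+G_1T-\rho LT^2+O(L^{1-\epsilon}T^2+e^{-cL}),\\
  \label{eq:mainT}
  \theta_x&=sT^2\Bigl({N\over2}-x\Bigr)
  +O(L^{1-\epsilon}T^2+e^{-cd_x})\qquad(d_x\ge L^{9/10}).
\end{align}
{\em The constant $\rho$ is always positive. The constant $s$ is
positive for $\mu\ge\mu_0$, with $\mu_0$ independent of $\gamma$, and
for each $\gamma$ it vanishes at most at isolated values of $\mu$.}

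These formulas answer the question of \cite{Aoki}. Let
$\kappa=-J/\nabla T$, with the gradient obtained from a linear fit over,
say, the middle half of the chain. The exponential errors are irrelevant
once $L\ge(\ln T)^2$. So, if $s\ne0$,
\begin{equation}
  \label{eq:kappa}
  \kappa={G_0\over sT^2}\left[1+O(L^{-\epsilon})\right]
  \qquad\hbox{for}\quad(\ln T)^2\le L\le T^{-1/15}.
\end{equation}
This range covers arbitrarily many decades as $T\to0$. The exponent
obtained from any two sizes $L$ and $L'\ge2L$ in it is
$\alpha=O(L^{-\epsilon})$, which tends to zero.

The proof has six steps. We bound the response of the full nonlinear
chain, justify its expansion in $T$, and reduce the second order to a
time integral in the harmonic chain. We then analyze the four-phonon
resonances, compare that integral with its value in the infinite chain,
and sum the result. Constants in $O(\cdot)$ and $\lesssim$ depend only on
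$\mu,\gamma$, and $C,c,\epsilon$ may change from line to line.
$L^{o(1)}$ stands for a power of $\ln L$, and ``negligible'' means
smaller than every power of $1/L$.

% ---------------------------------------------------------------
The first step is an a priori bound. Rescaling $q,p$ by $\sqrt T$ sets
the mean temperature to one and replaces $U$ by $TU$. From now on $H$ is
the rescaled Hamiltonian and $\vev{\cdot}$ is its Gibbs average, with
$\vev{\cdot}_0$ the average at $T=0$. The equilibrium generator is
\begin{equation}
  \cL=\sum_x(p_x\partial_{q_x}-\partial_{q_x}H\,\partial_{p_x})
  +\gamma\sum_{x=1,L}(\partial_{p_x}^2-p_x\partial_{p_x})
  =\cL_0+T\cL_1,
\end{equation}
where $\cL_1=-\sum U_x\partial_{p_x}$ and $U_x=r_{x-1}^3-r_x^3$. The
response of a polynomial $f$ to the temperature difference is given by
the standard formula for open systems (see e.g.\ \cite{KDN}),
\begin{equation}
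  \label{eq:kubo}
  R(f)=\lim_{\eta\downarrow0}\int_0^\infty e^{-\eta t}\vev{S(0)f(t)}dt,
  \qquad S={\gamma\over2}(p_1^2-p_L^2).
\end{equation}
Thus $\theta_x=R(p_x^2)$ and $G=\gamma(1/2-\theta_1)$. We claim that, for
large $L$ and $T\le1$, the limit exists and
\begin{equation}
  \label{eq:apriori}
  R(1)=0,\qquad R(\cL f)=-\vev{Sf},\qquad
  |R(f)|\le e^{L^3}\vev{|f|^3}^{1/3}.
\end{equation}
The proof adapts the commutator methods of \cite{commutator}, with
weights depending on $H$.

Let $g=(\eta-\cL)^{-1}S$, with $\eta\le1$. It is square integrable, has
mean zero, and is smooth by H\"ormander's theorem. Put
$\cD(f,f')=\gamma\sum_{x=1,L}\partial_{p_x}f\,\partial_{p_x}f'$. For a
compactly supported function $w$ of $H$, integration by parts gives
\begin{equation}
  \label{eq:parts}
  \vev{(\cL w)ff'}=\vev{w\,[f\cL f'+f'\cL f+2\cD(f,f')]}.
\end{equation}
Take $f=f'=g$ and $w=\chi(H/H_*)$, with $\chi$ a smooth cutoff, and let
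$H_*\to\infty$. This gives
$\vev{\cD(g,g)}\le\vev{gS}\le\sqrt{\gamma\vev{\cD(g,g)}/2}$, so that
$\|\partial_{p_1}g\|_2\le1$.

Let $g_1,\dots,g_{2L}$ be the derivatives of $g$ with respect to
$p_1,q_1,p_2,q_2,\dots$, and put $g_0=1$, $g_{2L+1}=0$. Differentiating
the equation for $g$, we find
\begin{equation}
  \cL g_j=-b_jg_{j+1}+\sum_{l\le j}b_{jl}g_l .
\end{equation}
Here $b_j$ is $1$ or $1+3Tr_x^2$, at most four $b_{jl}$ are nonzero, and
all coefficients are $O(1+H)$. Define
\begin{equation}
  \phi={\chi(H/H_*)\over L^3(1+H)},\qquad n_j=2j(4L+2-j),\qquad
  \cN=\max_{0\le j\le2L}\|\phi^{n_j}g_j\|_2<\infty .
\end{equation}
Then $n_{j+1}\ge n_j+2$ and $n_j+n_{j+2}=2n_{j+1}-4$. For
$2\le n\lesssim L^2$, both $(1+H)\phi^n$ and $|\cL\phi^n|$ are
$\lesssim L^{-2}\phi^{n-2}$. So \eqnn{parts} with $f=f'=g_j$ gives
$\vev{\phi^{n_j+n_{j+1}+2}\cD(g_j,g_j)}\lesssim L^{-2}\cN^2$. Next take
$f=g_j$, $f'=g_{j+1}$ and $w=\phi^{2n_{j+1}}$. The preceding bound and
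the Schwarz inequality give
\begin{equation}
  \vev{\phi^{2n_{j+1}}b_jg_{j+1}^2}\lesssim L^{-2}\cN^2,
  \qquad1\le j<2L .
\end{equation}
For large $L$, the maximum $\cN$ is therefore attained at $j\le1$, and
$\cN\le1$.

Now let $H_*\to\infty$. Scaling gives $\vev{e^{H/2}}\le2^L$, so
H\"older's inequality yields $\|\nabla g\|_{3/2}\le e^{CL^2\ln L}$. The
Hessian of $H$ is at least $\min(1,\mu)$. Such a Gibbs measure is a
Lipschitz image of a Gaussian, and obeys the Poincar\'e inequality
$\|g-\vev g\|_{3/2}\lesssim\|\nabla g\|_{3/2}$ uniformly in the
dimension\cite{Poincare}. Hence $g$ has a weak limit point $\bar g$ as
$\eta\to0$, and $\cL\bar g=-S$. By the mean ergodic theorem,
$g=\bar g-\eta(\eta-\cL)^{-1}\bar g$ then converges. The adjoint $\cL^*$
is $\cL$ with the momenta reversed, so $R(f)=\lim\vev{g(q,-p)f}$, and
\eqnn{apriori} follows.

% ---------------------------------------------------------------
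The second step is the expansion in $T$, for which we need the
correlations of the open harmonic chain. Let $\psi_\pm$ be real
solutions of $\psi(x+1)+\psi(x-1)=(\mu+2-\omega^2)\psi(x)$, even and odd
about $N/2$. Solving the Langevin equation in each parity sector gives
\begin{equation}
  \vev{q_x(t)q_y(0)}_0=\int A_{xy}(\omega)e^{i\omega t}d\omega,\qquad
  A_{xy}={\gamma\over2\pi}\sum_\pm
  {\psi_\pm(x)\psi_\pm(y)\over\psi_\pm(0)^2+\gamma^2\omega^2\psi_\pm(1)^2}.
\end{equation}
Each momentum brings a factor $\pm i\omega$.

We call the frequencies $\pm\omega(k)$ with $1/N\le k\le\pi-1/N$
{\em propagating}. For these, $\psi_\pm$ are the cosine and sine of
$k(x-N/2)$, and
\begin{equation}
  m_\pm\equiv{\gamma\omega(k)\sin k\over
    \psi_\pm(0)^2+\gamma^2\omega^2\psi_\pm(1)^2}
  ={1-|\beta|^2\over|1\mp\beta e^{iNk}|^2},\qquad
  \beta=-{1-i\gamma\omega(k)e^{-ik}\over1-i\gamma\omega(k)e^{ik}}.
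\end{equation}
These are Poisson kernels whose width in $Nk$ is comparable to $\sin k$.
Let $m=1+m_++m_-$, extended evenly in $k$, and $m=1$ for the remaining
$k$. Then
\begin{equation}
  \label{eq:m}
  m\lesssim1/|\sin k|,\qquad \int_k^{k+r}m\lesssim r\quad(r\ge1/L).
\end{equation}
Expanding the kernels, the propagating part of the correlation becomes
\begin{equation}
  \label{eq:images}
  \sum_{\sigma=\pm}\int{dk\over4\pi\omega^2}\,
  e^{-iky+i\sigma\omega t}\sum_{j\in{\mathbb Z}}\beta_j(k)e^{ikx_j},
  \qquad x_j=jN+{N\over2}+(-1)^j\Bigl(x-{N\over2}\Bigr).
\end{equation}
The $x_j$ are the mirror images of $x$. Here $\beta_j=\beta^j$ for
$j\ge0$, $k>0$, and
$\beta_{-j}(k)=\beta_j(-k)=\overline{\beta_j(k)}$. The sum over $j$ is
bounded by $m$. On $|\sin k|\ge\lambda$, the $C^4$ norms of the
$\beta_j$ have sum $O(\lambda^{-C})$.

We call all other frequencies {\em exceptional}. Put
$2\cosh\xi=|\mu+2-\omega^2|$ outside the band, and $\xi=0$ on the
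exceptional set inside it, which has measure $O(L^{-2})$. The explicit
solutions show that
\begin{equation}
  \label{eq:envelope}
  \psi_\pm(y)/\psi_\pm(0)=e^{iky}a(y),\qquad k\in\{0,\pi\},\qquad
  |a(y)|\lesssim e^{-\xi d_y},
\end{equation}
where $a$ has total variation $O(1)$. Also $d\omega\lesssim\xi\,d\xi$
just outside the band, and $e^{-\xi}\lesssim1/(1+\omega^2)$. Thus
$|A_{xy}|\lesssim\bar A$, where $\bar A=m/|\sin k|$ at propagating
frequencies and $\bar A=e^{-2\xi}$ otherwise. With
$\|\cdot\|_*=\|\cdot\|_1+\|\cdot\|_{3/2}$ in the variable $\omega$,
\eqnn{m} gives
\begin{equation}
  \label{eq:Abar}
  \|\bar A\|_*\lesssim\ln L,\qquad
  \int(1+\omega^2)^2\bar A^2d\omega\lesssim L .
\end{equation}

By \eqnn{Abar} and Plancherel's theorem, the squared Hilbert--Schmidt
norm of $e^{t\cL_0}$ on linear functions has time integral $O(L^3)$.
Being a contraction semigroup, it has norm $\lesssim e^{-ct/L^3}$, a
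known rate\cite{Menegaki}. It acts factor by factor on Wick products, so
$\|\cL_0^{-1}\|\lesssim L^3$ on all functions of mean zero, in the
Gaussian $L^2$ norm. On polynomials of degree $n$, creation and
annihilation operators have norm $O(\sqrt n)$, and
$\|f\|_3\le2^{n/2}\|f\|_2$\cite{Janson}. In particular,
$\|\cL_1\|\lesssim Ln^2$ there.

Given $f_0=f$ of bounded degree and norm, put
$u_j=-\cL_0^{-1}(f_j-\vev{f_j}_0)$ and $f_{j+1}=\cL_1u_j$. Then
\eqnn{apriori} gives
\begin{equation}
  R(f)=\sum_{j<n}T^j\vev{Su_j}+T^nR(f_n),\qquad
  \|f_j\|\lesssim(CL^4)^jj!^2 .
\end{equation}
For $T\le L^{-15}$, the Gibbs density relative to the Gaussian is at
most $e^{CTL}\le2$. Choose $n=L^3$. The last term is at most
$e^{L^3}(CTL^{10})^n\lesssim T^3$, and the terms with $j\ge3$ sum to
$O(T^3L^{15})$. Expanding the Gibbs weight in the first three terms, we
obtain
\begin{equation}
  \label{eq:expansion}
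  R(f)=R_0(f)+TR_1(f)+T^2R_2(f)+O(T^3L^{15}).
\end{equation}
The remainder is $O(T^2)$, which is within the errors of \eqnn{mainG}
and \eqnn{mainT}.

% ---------------------------------------------------------------
The third step uses the exact equations for the second moments, in the
spirit of \cite{RLL,Nakazawa,LS}. Let $\Phi$ be the harmonic force
matrix, $(\Phi q)_x=(\mu+2)q_x-q_{x+1}-q_{x-1}$, and let
$\Gamma={\rm diag}(\gamma,0,\dots,0,\gamma)$. Define the matrices
\begin{gather}
  Q_{xz}=R(q_xq_z),\qquad Z_{xz}=R(q_xp_z),\qquad P_{xz}=R(p_xp_z),
  \nonumber\\
  X_{xz}=TR(q_xU_z),\qquad Y_{xz}=TR(p_xU_z+p_zU_x),\\
  \Xi=\Phi X-X^{\sf T}\Phi,\qquad
  W={\rm diag}(\gamma,0,\dots,0,-\gamma)-Y .\nonumber
\end{gather}
All of these change sign under $(x,z)\to(N-x,N-z)$. For quadratic $f$,
\eqnn{apriori} gives $Z^{\sf T}=-Z$, $P=Q\Phi+Z\Gamma+X$ and
\begin{equation}
  \label{eq:comm}
  [\Phi,Z]=W-\Gamma P-P\Gamma,\qquad
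  [\Phi,P]=\Phi Z\Gamma+\Gamma Z\Phi+\Xi .
\end{equation}
The last equation follows from the symmetry of $P$ and $Q$. For any
matrix $M$, extended by zero to the indices $0$ and $N$,
\begin{equation}
  \label{eq:telescope}
  [\Phi,M]_{xz}=D_{x-1,z}-D_{x,z-1},\qquad D_{xz}=M_{x+1,z+1}-M_{xz}.
\end{equation}
So sums of \eqnn{comm} along diagonal directions telescope. Put
$\zeta_n=Z_{n+1,1}$, with $\zeta_0=\zeta_L=0$. Summing the first
equation over $x+z=n+1$ and the second over $x-z=n$ gives, for
$1\le n<L$,
\begin{equation}
  \label{eq:column}
  \gamma P_{n1}=\zeta_n+{1\over2}\sum_{x+z=n+1}W_{xz},\qquad
  P_{n1}=-\gamma(\Phi\zeta)_n-{1\over2}\sum_{x-z=n}\Xi_{xz}.
\end{equation}
Therefore
\begin{equation}
  \label{eq:zeta}
  \zeta_n+\gamma^2(\Phi\zeta)_n=-{1\over2}\sum_{x+z=n+1}W_{xz}
  -{\gamma\over2}\sum_{x-z=n}\Xi_{xz},\qquad G=-\zeta_1+{Y_{11}\over2}.
\end{equation}
For $x<N/2$, let $\cR_x$ be the tilted rectangle of points $(y,z)$ with
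$y-z$ odd, $0<y-z<2x$ and $2x<y+z<2(N-x)$. The sum of $[\Phi,P]$ over
$\cR_x$ is $\theta_{N-x}-\theta_x=-2\theta_x$. The friction terms enter
only at the corners $(2x,1)$ and $(L,N-2x)$, so that
\begin{equation}
  \label{eq:rectangle}
  \theta_x=-\gamma(\Phi\zeta)_{2x-1}-{1\over2}\sum_{\cR_x}\Xi_{yz}.
\end{equation}
By \eqnn{expansion}, these identities hold order by order in $T$.

The orders $T^0$ and $T^1$ are boundary effects. Call a matrix
{\em localized} if it equals $a_{xz}\pm a_{N-x,N-z}+O(e^{-cL})$, with
$a$ independent of $L$ and $|a_{xz}|\lesssim e^{-c(x+z)}$. Call it
{\em regular} if it is a localized matrix plus an exponentially
decaying, $L$ independent function of $x-z$. For example, $\Phi^{-1}$ is
regular.

Suppose that $X$ and $W$ are localized at some order. By \eqnn{zeta} and
\eqnn{column}, $\zeta_n$ and $P_{n1}$ at that order decay exponentially
and are independent of $L$, up to $O(e^{-cL})$. The right sides of
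\eqnn{comm} are then localized. Summing \eqnn{telescope} along
antidiagonals, starting from the first column, shows that the
differences $D$ of $Z$ and $P$ decay exponentially away from the two
corners. Summing these along diagonals shows that $Z$ and $P$ are
regular. Since $P$ is symmetric and odd under reflection, its
translation invariant part vanishes. So $P$ is localized, and so is
$Q=(P-Z\Gamma-X)\Phi^{-1}$.

This applies at order zero, where $X=Y=0$. Here $Z$ is exactly a
Toeplitz matrix\cite{RLL,Nakazawa}, and \eqnn{zeta} gives
\begin{equation}
  \label{eq:Z0}
  Z_{xz}=-\int{dk\over2\pi}{\gamma\sin k\,\sin k(x-z)\over
    1+\gamma^2\omega^2}+O(e^{-cL}).
\end{equation}
We have $R_0(f)=\vev{h_0f}_0$, where $-\cL_0^*h_0=S$. The function $h_0$
is $(\Phi q)\cdot Zp$ plus a localized quadratic form which is even in
$p$. At first order, Wick's theorem shows that $X$ is localized, because
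$Q$ is localized at order zero. It also shows that $Y$ is the commutator
of the regular matrix $\vev{\partial^2U/\partial q\partial q}_0$ with
\eqnn{Z0}, which is localized. The argument therefore applies again.
Through first order, $\theta_x=O(e^{-cd_x})$ and
$G=G_0+G_1T+O(e^{-cL})$.

At second order, the sources are combinations of $R_1(r_x^3\ell)$ with
$\ell$ linear. Let $f=\wick{r_x^3\ell}$ be the Wick product for
$\vev{\cdot}_0$, and let $u=-\cL_0^{-1}f$. Inserting
$S=-\cL^*h_0-T\cL_1h_0$ in $R(\cL u)=-\vev{Su}$ gives, at fixed $L$,
$R(f)=\vev{h_0f}-T\vev{u\,\cL_1h_0}_0+O(T^2)$. Hence
\begin{equation}
  \label{eq:I}
  R_1(f)=I(x,\ell)-\vev{h_0Uf}_0,\qquad
  I(x,\ell)=\int_0^\infty\vev{F(0)\,\wick{r_x^3\ell}(t)}_0\,dt,
\end{equation}
where $F=\wick{\sum_zU_z\partial_{p_z}h_0}$ and the dynamics is
harmonic. Consider the static term in \eqnn{I}, in which only connected
contractions survive, together with the quadratic terms
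$r_x^3\ell-f$. Their contribution to $X$ is localized, since it contains
either the even part of $h_0$ or the first order $Q$. Their contribution
to $Y_{xz}$ is $O(e^{-c|x-z|})$. They add only $O(1)$ to the sums in
\eqnn{zeta} and \eqnn{rectangle}, and we are left with $I$.

It suffices to let $\ell$ be a single $p_z$, or a sum of $q_z$ over one
or more consecutive sites of the same parity. Away from the ends,
\eqnn{Z0} shows that $F$ has the density $\wick{r_y^3(\cT r)_y}$, where
$\cT$ multiplies $e^{iky}$ by $-i\varphi(k)$. Let $I_\tau$ be the
integral \eqnn{I} for the infinite chain, with this density and an extra
factor $e^{-t/\tau}$, where $\tau=L^{1/2}$. The central estimates, to be
proved in the fifth step, are
\begin{align}
  \label{eq:key1}
  |I(x,\ell)|&\le L^{o(1)}\quad\hbox{in all cases},\\
  \label{eq:key2}
  I(x,\ell)&=I_\tau(x,\ell)+O(L^{-\epsilon})
  \quad\hbox{in the interior case}.
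\end{align}
The interior case means that $x$ and all sites in $\ell$ are at distance
at least $L^{9/10}$ from the ends.

% ---------------------------------------------------------------
The fourth step concerns the resonances. Their parametrization is
known\cite{Lukkarinen}, and we derive the properties needed here. Let
$K=\sum_{i=1}^4k_i$, reduced to $[-\pi,\pi]$, and
$\Omega=\sum\sigma_i\omega_i$ with $\sigma_i=\pm1$. If three signs
agree, then $|K|+|\Omega|\ge c$, since
$\omega(k+k')<\omega(k)+\omega(k')$. Otherwise we may take the signs to
be $(+,+,-,-)$. On $K=0$, put $d=k_1+k_4$. Then
\begin{equation}
  \Omega=2\sin{d\over2}\left[v\Bigl(k_1-{d\over2}\Bigr)
    -v\Bigl(k_2+{d\over2}\Bigr)\right],\qquad
  v(\vartheta)={2\sin\vartheta\over
    \omega(\vartheta+d/2)+\omega(\vartheta-d/2)}.
\end{equation}
Adding the squares of the sum and the difference of
$\omega(\vartheta\pm d/2)$ gives
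\begin{equation}
  \left(\cos\vartheta-v^2\cos(d/2)\right)^2=1-(\mu+2)v^2+v^4 .
\end{equation}
This is quadratic in $\cos\vartheta$. Moreover, $v$ has the sign of
$\sin\vartheta$ and has simple zeros. So $v$ takes each of its values
exactly twice, counting multiplicity, and
\begin{equation}
  \label{eq:factor}
  \Omega|_{K=0}=\Pi\Lambda,\qquad
  \Pi=\sin{k_1+k_4\over2}\,\sin{k_2+k_4\over2},
\end{equation}
where $\Lambda$ is analytic with exactly one zero in $k_2$, which is
simple. By symmetry the same holds in $k_1$. For $d=0$ we have
$v=\omega'$, so $\omega''$ has just two zeros $\pm k_*\ne0,\pi$, both
simple. In particular, $\Lambda\ne0$ when all $k_i=\pi$.

For fixed $k_4$, the equations $K=\Lambda=0$ define an analytic curve
$\cC$ in the torus of ${\bf k}=(k_1,k_2,k_3)$. It is a graph over both
$k_1$ and $k_2$, and it is never straight. Indeed, suppose
$k_2=\pm k_1+k_0$. Then $\omega_1+\omega_2-\omega_3$ is independent of
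$k_1$. By the binomial series, no Fourier coefficient $\hat\omega_n$
vanishes. The first harmonic forces $k_0=\pi$. For the minus sign, the
second harmonic then fails to cancel. For the plus sign, we would need
$2|\hat\omega_{2n}|=|\hat\omega_n|$ for all $n\ge1$, contradicting their
exponential decay.

We can now establish the properties of $\rho$ and $s$. On $K=0$, the sum
$\sum\varphi(k_i)$ is divisible by $\Pi$. Hence $B$ is the integral over
$\cC$ of an analytic function times ${\rm sgn}\,\Pi$. The sign changes
at two points, which depend analytically on $k_4$ and $\mu$ and meet
only at $k_4=\pm k_*$. So $B$ is jointly analytic in $k_4$ and $\mu$ on
each of the two closed arcs between $\pm k_*$. It is odd, and so
vanishes at $0$ and $\pi$. Thus $s$ is finite and analytic in $\mu$.
After symmetrization, $\rho$ is the integral of $(\sum\varphi(k_i))^2$
with a nonnegative weight. The integrand is positive near the resonance
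$k_1=\dots=k_4=\pi/2$, so $\rho>0$.

For large $\mu$, $\sqrt\mu\,v$ is analytic in $1/\mu$ and tends to
$\sin\vartheta$, so $\cC$ tends to the line $k_1+k_2=\pi$. Also
$\varphi=2\mu G_0\sin k\,[1+O(1/\mu)]$, with derivatives, uniformly in
$\gamma$. Therefore
\begin{equation}
  B(k)\simeq{18G_0\over\pi^2\mu^{5/2}}\sin^2k
  \int\sin^2k_1\,{\rm sgn}(\sin k_1+\sin k)\,dk_1 .
\end{equation}
The integral is $2k-\sin2k$ for $0\le k\le\pi/2$. Uniformly in $\gamma$,
this gives
\begin{equation}
  \label{eq:strong}
  s\simeq{96\,G_0\over\pi^2\mu^{3/2}},\qquad
  \rho\simeq{832\,G_0^2\over5\pi^2\mu^{3/2}}\qquad(\mu\to\infty).
\end{equation}
So $s>0$ for large $\mu$, and its zeros are isolated by analyticity.

Two bounds on the resonant integrals will be needed. Define
\begin{equation}
  E=\sum_{i=1}^4\varphi(k_i)-\varphi'(\pi)\sin K,\qquad
  V=\prod_{i=1}^4\Bigl|\sin{k_i\over2}\Bigr|,\qquad
  b=\max_{i\le3}|\sin k_i| .
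\end{equation}
Let $\Delta={\rm dist}({\bf k},\cC)+1/L$, or $\Delta=1$ if three signs
agree. The first bound is
\begin{equation}
  \label{eq:pointwise}
  V|E|\,\Delta\lesssim b^2(|K|+1/L)+|\Omega| .
\end{equation}
To prove it, move $k_3$ to reach $K=0$. This gives
$|E|\lesssim|K|+|\Pi|$, $|\Pi\Lambda|\lesssim|K|+|\Omega|$ and
$\Delta\lesssim|K|+|\Lambda|+1/L$. So
$|E|\Delta\lesssim|K|+1/L+|\Omega|$, which also holds if three signs
agree. This suffices whenever $V\lesssim b^2+|\Omega|$.

We may thus assume that $b$ and $|\Omega|$ are small, so that each of
$k_1,k_2,k_3$ is within $O(b)$ of $0$ or $\pi$. If two are near $0$, then
$V\lesssim b^2$. If exactly one is, the value of $\Omega$ forces
$\sin^2(k_4/2)\lesssim b^2+|\Omega|$, and again $V\lesssim b^2+|\Omega|$.
If all three are near $\pi$, the signs are balanced, and
$\nu=\max_{i\le4}|k_i-\pi|$ obeys $\nu^2\lesssim b^2+|\Omega|$. Owing to
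the term $\sin K$, $E$ vanishes to third order at this point, so
$|E|\lesssim\nu^2|K|+\nu|\Pi|$. Since $\Lambda\ne0$ there,
$|\Pi|\lesssim|\Omega|+\nu|K|$. Hence $|E|\lesssim b^2|K|+|\Omega|$,
which completes the proof of \eqnn{pointwise}.

For the second bound, set $\eta=L^{-10}$ and, at fixed $k_4$,
\begin{equation}
  dM=m(k_1)m(k_2)m(k_3)
  \left[{b^2\over|\Omega|+\eta}+{1\over|K|+1/L}\right]d{\bf k}.
\end{equation}
Let ${\bf 1}=(1,1,1)$. Let $\Psi$ be either $\sin k_i$ with $i\le3$, or
$\Psi_{\bf e}=\det({\bf e},{\bf 1},\nabla_{\bf k}\Omega)$ with ${\bf e}$
a unit vector orthogonal to ${\bf 1}$. Uniformly in $k_4$, ${\bf e}$ and
$\lambda\ge1/L$, we claim
\begin{equation}
  \label{eq:measure}
  \int{dM\over\Delta}\lesssim\ln^2L,\qquad
  \int_{|\Psi|\le\lambda}{dM\over\Delta}\lesssim\lambda^c\ln^2L .
\end{equation}
In the first term of $dM$, use $\Omega$ as a variable in place of the
$k_i$ with the largest $|\sin k_i|$. By \eqnn{m},
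$b^2m(k_i)dk_i\lesssim|d\Omega|$. In the second term, averaging over
cubes of side $1/L$ replaces $m$ by a constant, and we use $K$ as a
variable. It follows that a ball of radius $r\ge1/L$ has mass
$\lesssim r^2\ln L$. The set $\Delta\le r$ is covered by $O(1/r)$ such
balls. Summing over dyadic $r$ proves the first claim. This argument
also allows a constant to be added to $\Omega$ in $dM$.

For the second claim, we use a standard fact. In a compact analytic
family of nonzero analytic functions on a torus, the sets where the
modulus is at most $\lambda$ have measure $O(\lambda^c)$. This follows
by compactness from the sublevel bound for functions with a nonvanishing
derivative\cite{vdC}. It applies to $\Psi$ on $\cC$, since
${\bf 1}\times\nabla\Omega$ is tangent to $\cC$, vanishes on it only
where $\Pi=0$, and $\cC$ is not straight.

The same fact gives $M(|\Psi|\le\lambda)\lesssim\lambda^c\ln L$, by
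working on each level set of $K$ or $\Omega$. For $\sin k_i$ this is
immediate. Otherwise write $\Psi_{\bf e}=\sum a_iv_i$, with
$v_i=\sigma_i\omega'(k_i)$, $\sum a_i=0$ and $\sum a_i^2=3$. This cannot
vanish on a plane of constant $K$: the mixed derivative in $k_1,k_2$
would give $a_3=0$, and then $a_1=a_2=0$. On a level set of $\Omega$
with, say, $k_3$ eliminated, $\omega_3$ is an affine function of
$\omega_1,\omega_2$. There $|\Psi_{\bf e}|\le\lambda$ implies
\begin{equation}
  4\omega_3^2(a_1v_1+a_2v_2)^2-a_3^2\left[4-(\mu+2-\omega_3^2)^2\right]
  =O(\lambda).
\end{equation}
The left side is analytic in $k_1,k_2$ and not identically zero. If
$a_1a_2\ne0$, it has a nonzero part odd in $k_1$. If $a_2=0$, it has
degree four in $\omega_2$ at fixed $k_1$, and the case $a_1=0$ is alike.
The remaining factors $m$ are removed by averaging as before.

Combining the two sublevel bounds with the covering by balls, the part
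of $|\Psi|\le\lambda$ with $r/2<\Delta\le r$ contributes
$\lesssim\ln L\,\min\{(\lambda+r)^c,\lambda^c/r\}$. The sum over dyadic
$r$ proves \eqnn{measure}.

% ---------------------------------------------------------------
The fifth step is the proof of \eqnn{key1} and \eqnn{key2}. By the
relaxation bound of the second step, inserting $e^{-\eta t}$ in \eqnn{I}
changes $I$ by $O(L^{-2})$. If we insert $e^{-t/\tau}$ instead, times
$t>L^{2/3}$ are negligible. The harmonic correlations are
$O(e^{Ct-c|x-y|})$, because the drift matrix is bounded and banded. In
the interior case, the ends therefore have negligible effect, and we
obtain $I_\tau$. For the same reason, sites of $\ell$ farther than
$L^{3/4}$ from $x$ contribute negligibly to $I_\tau$.

It remains to bound \eqnn{I} with the weight $e^{-\eta t}$ by
$L^{o(1)}$, and, in the interior case, with the weight
$e^{-\eta t}-e^{-t/\tau}$ by $L^{-\epsilon}$. Against either weight,
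$e^{i\Omega t}$ has integral $\lesssim1/(|\Omega|+\eta)$. We separate
from $F$ the bulk part
\begin{equation}
  F_b=\sum_{d_y\ge\ln^2L}\wick{\,r_y^3(\cT r)_y
    +{\varphi'(\pi)\over8}(r_{y+1}^4-r_{y-1}^4)\,}\,.
\end{equation}
The tails of $\cT$ beyond the ends are negligible, and the added term
telescopes. So, up to negligible terms, $F-F_b$ consists of $L^{o(1)}$
Wick monomials with bounded coefficients, in variables $q_y,p_y$ with
$d_y\lesssim\ln^2L$. Each contraction with $\wick{r_x^3\ell}$ has three
{\em inner} lines, ending on $r_x$, and one {\em outer} line, ending on
$\ell$. Summing a geometric series shows that the spectral density of the
outer line has a $y$ independent majorant with integral $O(\ln L)$.

Consider first $F-F_b$. The recurrence for $\psi_\pm$ and
\eqnn{envelope} give $(1+\omega^2)A_{yy}\lesssim d_y^2$. Since
$A_{xy}^2\le A_{xx}A_{yy}$, each inner line has norm $O(d_y)$ in
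$L^2(dt)$. We use this for two of them. The contribution is then at most
$L^{o(1)}$ times the supremum in time of the third, which is bounded.

In the interior case this supremum is $O(L^{-\epsilon})$. The
exceptional frequencies contribute $O(d_x^{-2})$, and removing
$|\sin k|\lesssim\lambda$ from \eqnn{images} costs $O(\lambda)$. As
$\omega''$ and $\omega'''$ have no common zero, van der Corput's
lemma\cite{vdC} bounds each remaining image by $|x_j-y|^{-1/3}$ times
the $C^1$ norm of its amplitude, uniformly in $t$. Their sum is
$O(\lambda^{-C}L^{-3/10})$. We take $\lambda$ to be a small negative
power of $L$.

Consider next $F_b$ with all four frequencies propagating, and give the
outer line the wave number $k_4$. On plane waves, the symmetrized kernel
of $F_b$ has modulus proportional to $V|E\sum_ye^{iKy}|$, which is
$\lesssim V|E|/(|K|+1/L)$. By \eqnn{pointwise}, the integrand at fixed
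$k_4$ is bounded by $C\,dM/\Delta$ after the time integral. The $k_4$
integral costs $\int m/|\sin k_4|\lesssim\ln L$. So \eqnn{measure} gives
the bound $L^{o(1)}$.

With the weight $e^{-\eta t}-e^{-t/\tau}$, we gain a power as follows.
Smoothly remove the region where $|\sin k_i|\lesssim\lambda$ for some
$i\le3$, at a cost $\lambda^cL^{o(1)}$. Expand the inner lines in
images. Each term has the phase
\begin{equation}
  {\bf x}\cdot{\bf k}-yK+t\Omega,\qquad
  {\bf x}=\bar x\,{\bf 1}+x_\perp{\bf e},
\end{equation}
where ${\bf x}$ lists the three images and ${\bf e}$ is a unit vector
orthogonal to ${\bf 1}$. From each term, smoothly remove
$|\Psi_{\bf e}|\lesssim\lambda'$, with $\lambda'<\lambda$. By
\eqnn{measure}, the total cost is $\lambda^{-C}\lambda'^cL^{o(1)}$. On
what remains, the gradient of the phase in ${\bf k}$ satisfies
\begin{equation}
  |x_\perp{\bf e}+(\bar x-y){\bf 1}+t\nabla\Omega|
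  \gtrsim\lambda'(|\bar x-y|+t),
\end{equation}
and its higher derivatives are $O(t)$. Integrate by parts four times at
fixed $y,t$. Since the weight is at most $t/\tau$, the total is bounded
by
\begin{equation}
  \lambda'^{-C}\ln L\,\sup_{\bar x}\sum_y\int_0^\infty
  {(t/\tau)\,dt\over(1+|\bar x-y|+t)^4}
  \lesssim{\lambda'^{-C}\ln L\over\tau}.
\end{equation}
Choose $\lambda'$ to be a large power of $\lambda$, and then $\lambda$ a
sufficiently small negative power of $L$. All three errors are
$O(L^{-\epsilon})$.

Finally, consider $F_b$ with some frequency exceptional. Young's
inequality gives, for $f_i\ge0$,
\begin{equation}
  \label{eq:young}
  \int{\prod_{i=1}^4f_i(\omega_i)d\omega_i\over|\sum\omega_i|+\eta}
  \lesssim\ln L\,\|f_1\|_*\|f_2\|_*\|f_3\|_*\|f_4\|_1 .
\end{equation}
If an inner line is exceptional, we sum it over $y$ and bound the other
lines uniformly in $y$. By \eqnn{envelope},
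$\sum_y|A_{xy}|\lesssim e^{-\xi(d_x+1)}\min(L,1+1/\xi)$, whose norm
$\|\cdot\|_*$ is $O(d_x^{-1/3})$. With \eqnn{Abar}, this gives both
required bounds. If only the outer line is exceptional, its sum over $y$
is $\lesssim(1+|\omega|)e^{-2\xi}\min(L,1+1/\xi)^2$. This has integral
$O(\ln L)$, which completes the proof of \eqnn{key1}.

In the interior case, an exceptional outer line is negligible unless
$\xi\le L^{-4/5}$. Over these frequencies, the factor coming from $\ell$
has integral $\int\min(L,1/\xi)d\omega\lesssim L^{-4/5}$. In the term
$y$ of $F_b$, replace the envelope $a$ of \eqnn{envelope} by its value
$a(y)$. This changes the kernel by $O(1)$, which contributes $L^{o(1)}$
at each outer frequency, by \eqnn{young}. Summation by parts bounds the
new kernel by $CV|E|/(|K|+1/L)$, with $k_4=0$ or $\pi$. The true sum of
frequencies differs from the corresponding $\Omega$ by a constant of
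order $L^{-8/5}$. This adds $O(L^{-8/5})$ to the right side of
\eqnn{pointwise}, and hence $O(L^{2/5})$ to the bound on the kernel. By
\eqnn{measure} and \eqnn{young}, the total is at most
$L^{-4/5}L^{2/5+o(1)}$. This proves \eqnn{key2}.

% ---------------------------------------------------------------
The sixth step is to evaluate the sums. Write
$I[z,\ell]=I(z-1,\ell)-I(z,\ell)$, which corresponds to $U_z\ell$. In
the infinite chain,
\begin{equation}
  \vev{r_x(t)r_y(0)}_0=\sum_\sigma\int{dk\over2\pi}
  {1-\cos k\over\omega^2}\,e^{ik(x-y)+i\sigma\omega t}.
\end{equation}
Wick's theorem then gives
\begin{gather}
  \label{eq:infinite}
  I_\tau[0,(\Phi q)_n-(\Phi q)_{-n}]
  =-2\int B_\tau\,\omega^2\sin nk\,dk,\\
  B_\tau(k_4)={6\over(2\pi)^3}\sum_{\sigma_1,\dots,\sigma_4}
  \int_{K=0}dk_1dk_2\,{\tau^{-1}\over\tau^{-2}+\Omega^2}\,E\,
  \prod_{i=1}^4{1-\cos k_i\over\omega_i^2}.
\end{gather}
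Unbalanced signs contribute $O(1/\tau)$. For the six balanced ones, the
integrand is $\lesssim\min(\tau,1/|\Lambda|)$. Since $\Lambda$ has a
simple zero in each of $k_1,k_2$, the region $|\Pi|\le\lambda$
contributes $O(\sqrt\lambda\ln\tau)$, and the same bound holds for $B$.
Elsewhere the zero of $\Omega$ is simple, and the Lorentzian can be
replaced by $\pi\delta(\Omega)$ with an error
$O(\lambda^{-C}\tau^{-1}\ln\tau)$. So $B_\tau=B+O(L^{-\epsilon})$
uniformly. Both functions are odd and $|B_\tau'|\lesssim\tau^2$.
Splitting the integral at $|\sin k|=\tau^{-3}$, we also get
\begin{equation}
  \label{eq:Blimit}
  \int{|B_\tau-B|\over|\sin k|}\,dk\lesssim L^{-\epsilon}.
\end{equation}

In each sum below, we apply \eqnn{key1} to $O(L^{9/10})$ terms and
\eqnn{key2} to the others. In the antidiagonal sums of $Y$, all but
$O(L^{9/10})$ pairs $(x,z)$ are far from the ends and from each other.
These sums, including $Y_{11}$, are thus $O(L^{1-\epsilon})$ at second
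order. The sum of $\Xi$ over $x-z=n$ is $L$ times \eqnn{infinite}, with
the same error. Inverting \eqnn{zeta}, the second order coefficient of
$\zeta_n$ is
\begin{equation}
  L\int B_\tau\,{\gamma\omega^2\sin nk\over1+\gamma^2\omega^2}\,dk
  +O(L^{1-\epsilon}).
\end{equation}
For $n=1$ this is $\rho L+O(L^{1-\epsilon})$, which proves \eqnn{mainG}.
For $n\ge L^{9/10}$ the integral is negligible, so the first term of
\eqnn{rectangle} is within the error of \eqnn{mainT}.

The rectangle sum at second order is $\sum_zI[z,\ell_z]+O(1)$, with
\begin{equation}
  \ell_z=\sum_{y:\,(y,z)\in\cR_x}(\Phi q)_y
  -\sum_{y:\,(z,y)\in\cR_x}(\Phi q)_y .
\end{equation}
Let $L^{9/10}\le x<N/2$. We discard the $z$ within $O(L^{9/10})$ of
$0,x,2x$ and their reflections. All other terms belong to the interior
case. If $z<x$ or $z>N-x$, then $\ell_z$ has no site within $L^{3/4}$ of
$z$. If $x<z<N-x$, then within that distance $\ell_z$ is the sum of
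$(\Phi q)_{z+n}-(\Phi q)_{z-n}$ over all odd $n>0$. Against smooth odd
functions, the sum of $\sin nk$ over these $n$ is $1/(2\sin k)$. By
\eqnn{infinite} and \eqnn{Blimit}, the rectangle sum is
$-(N-2x)s+O(L^{1-\epsilon})$. Together with $\theta_{N-x}=-\theta_x$,
this proves \eqnn{mainT}.

% ---------------------------------------------------------------
It is instructive to ask whether $\alpha\to0$ signals bulk behavior. In
the range \eqnn{kappa} it does not. The current is independent of $L$ to
leading order, so the exponent defined by $JL\sim L^{\alpha_J}$ tends to
one. Only a fraction $sLT^2\ll1$ of the temperature difference falls
across the interior. The conductivity is independent of $L$ because the
current and the gradient each are. A second conductivity, defined from
the growth of the resistance, is also independent of $L$. For all
$\mu,\gamma$, with $L$ and $2L$ in the same range, \eqnn{mainG} gives
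\begin{equation}
  \kappa_R\equiv{L\over G(2L)^{-1}-G(L)^{-1}}
  ={G_0^2\over\rho T^2}\left[1+O(L^{-\epsilon})\right].
\end{equation}
For a bulk conductor with fixed contact resistances, the two would
agree. However, \eqnn{strong} shows that at strong pinning
\begin{equation}
  \kappa\simeq{\pi^2\over96}{\mu^{3/2}\over T^2},\qquad
  \kappa_R\simeq{15\over26}\,\kappa .
\end{equation}
A plateau of $\kappa(L)$ with a linear profile is therefore not, by
itself, evidence that a simulation has reached the bulk limit.

To summarize, we derived the temperature gradient and the leading size
dependence of the current from the equations of motion of the pinned FPU
model. Whenever $s\ne0$, the harmonic limit taken in the range
\eqnn{kappa} has $\alpha\to0$ with $\kappa$ diverging, as anticipated in
\cite{Aoki}. The divergence is as $T^{-2}$, with an explicit coefficient.
Some lower bound on $L$ is necessary, since at fixed $L$ the
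exponentially small harmonic gradient eventually dominates.

Several problems are left open. We used Langevin baths and linear
response, while \cite{Aoki} used deterministic thermostats, for which the
constants may differ. We expect $s>0$ for all $\mu$, but have proved it
only for large $\mu$. The exponent $1/15$ comes from crude norm bounds,
and \eqnn{mainG} suggests that the same behavior persists while
$LT^2\ll1$. The limit $L\to\infty$ at fixed $T$, and the crossover near
$T\sim\mu^2$ found in \cite{Aoki}, lie outside the range treated here.

\end{document}
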